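# Short proofs of strict positivity and compact support for nonlinear stochastic heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Kim and Yi proved that the solution of $\partial_tu=\frac12\partial_x^2u+\sigma(u)\dot W$ on the line is strictly positive if $\sigma(v)\le v|\log v|^\alpha$ near $0$ with $\alpha<1/4$. They also proved that compact support is preserved if $\sigma(v)\ge v|\log v|^\alpha$ near $0$ with $\alpha>5/2$. We give short proofs of both theorems, with no iteration in time or in space. Positivity follows from one comparison with an equation of Fisher–KPP type. Compact support follows from one supermartingale, a sum of square roots of local masses. The second argument works for every $\alpha>1/2$, and more generally under the summability condition that those authors proposed as the critical one.

## 1. Introduction

Let $\dot W$ be space-time white noise, let $\sigma(0)=0$, and let $u$ solve
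$$\partial_tu=\tfrac12\partial_x^2u+\sigma(u)\dot W\quad\text{on }\mathbb R_+\times\mathbb R,\qquad u(0,\cdot)=u_0\ge0. \tag{1.1}$$
The Laplacian spreads mass over the whole line at once, while the noise can destroy small amounts of mass. The size of $\sigma$ near $0$ decides which effect wins.

For $\sigma(u)=u^\beta$ the transition is at $\beta=1$. Preservation of compact support, called the compact support property (CSP), is due to Iscoe [10] for $\beta=1/2$, to Shiga [16] for $\beta<1/2$, and to Mueller and Perkins [15] for $\beta<1$. Krylov [13] found a proof by stochastic calculus, which was later adapted to other noises [6, 9]. For $\beta\ge1$, Mueller [14] proved strict positivity.

Han, Kim and Yi [7] examined the transition on a logarithmic scale. Their positivity proof runs Mueller's induction over short time intervals, using the Markov property, rescaled coefficients and a tail bound optimized over moments. Their proof of CSP runs Krylov's iteration in space, using martingale domination, a decomposition of time into excursions, and estimates from [6]. Since then, Chen, Huang and Tao [3] have proved positivity on the torus, allowing a drift, by a sequence of stopping times. Noncompact initial data are treated in [8] for coefficients of power type.

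We reprove the three theorems of [7], under the standing hypothesis of that paper.

**Assumption 1.1.** The function $\sigma:\mathbb R\to\mathbb R_+$ is continuous, nondecreasing, and zero on $(-\infty,0]$. For some $d,L>0$:

- (a) $\sigma(v)/v$ is positive and nonincreasing on $(0,d]$;
- (b) on $[d,\infty)$, $\sigma$ is $L$-Lipschitz and $\sigma(v)\le Lv$.

**Theorem 1.2 (Well-posedness and strict positivity).** *Let Assumption 1.1 hold, and suppose that for some $\alpha\in(0,1/4)$,*
$$\sigma(v)\le v|\log v|^\alpha\quad\text{for all small }v>0. \tag{1.2}$$
*Let $u_0\ge0$ be bounded, continuous and not identically zero.*

*(i) Equation (1.1) has a unique mild solution. It has a continuous version which, for $t>0$, is locally Hölder of every order below $1/2$ in space and below $1/4$ in time.*

*(ii) Almost surely, $u(t,x)>0$ for all $t>0$ and $x\in\mathbb R$.*

**Theorem 1.3 (Weak comparison principle).** *Under Assumption 1.1 and (1.2), let $u^{(1)},u^{(2)}$ be the mild solutions with data $u_0^{(1)}\ge u_0^{(2)}$ in $L^\infty(\mathbb R)$. Almost surely, $u^{(1)}\ge u^{(2)}$ on $(0,\infty)\times\mathbb R$. In particular, nonnegative data give nonnegative solutions.*

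**Theorem 1.4 (Existence and compact support property).** *Let Assumption 1.1 hold, and suppose that*
$$\sum_{k\ge1}\Big(\frac{e^{-k}}{\sigma(e^{-k})}\Big)^2<\infty. \tag{1.3}$$
*Let $u_0\in C^{1/2}(\mathbb R)$ be nonnegative with compact support, and let $\tau$ denote a bounded stopping time.*

*(i) On a suitable probability space, (1.1) has a nonnegative weak solution for all times. Every weak solution on $[0,\tau]$ satisfies $\|u/\cosh(ax)\|_{C^\theta([0,\tau]\times\mathbb R)}<\infty$ almost surely, for all $a>0$ and $\theta\in(0,1/4)$.*

*(ii) For every nonnegative weak solution on $[0,\tau]$, there is almost surely an $R<\infty$ such that $\operatorname{supp}u(t,\cdot)\subseteq[-R,R]$ for all $t\le\tau$.*

**Remark 1.5.** Theorems 1.2 and 1.3 are Theorems 1.3 and 1.4 of [7], in the arXiv numbering. Theorem 1.7 there is our Theorem 1.4 under the stronger hypothesis that $\sigma(v)\ge v|\log v|^\alpha$ near $0$ with $\alpha>5/2$. Condition (1.3) already holds when $\alpha>1/2$. It was proposed on heuristic grounds in [7, Remark 1.9], and we know of no earlier proof that it is sufficient. We do not prove that it is necessary.

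### Proof ideas

For positivity, we add to (1.1) a nonpositive drift of strength $\gamma$, which can only lower the solution. After division by a multiple of $e^{-3\gamma t}$, the new equation has a KPP-type reaction term that restores the solution to order one inside a cone. The restoring force damps the noise by a factor $\gamma^{-1/4}$, whereas the noise coefficient grows only like $\gamma^\alpha$. It remains to let $\gamma\to\infty$. This is Mueller's mechanism [14], with the drift doing the work of his induction. Persistence of KPP-type equations under weak noise is a known phenomenon; see [12].

For CSP, we cut the line into cells, the $j$th having length about $(e^{-j}/\sigma(e^{-j}))^2$. We then apply Itô's formula to the square root of the mass near each cell. Concavity turns the noise into a negative drift, and after summation over the cells this drift absorbs the Laplacian. Condition (1.3) says that the cells to the right of any point have finite total length.

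Several ingredients are borrowed. Fractional powers of the mass are used to prove dissipation in [1], and their subadditivity over boxes is a standard tool for directed polymers [5]. Working from the weak formulation, without uniqueness, follows Krylov [13]. Lemma 5.3 is a pointwise form of the splitting into small and large values in [7]. Section 3 is a condensed version of the truncation argument of [7].

Section 2 collects standard tools. Sections 3 and 4 prove Theorems 1.2 and 1.3. Section 5 proves Theorem 1.4 and depends only on Section 2.

### Notation

We write $G(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ for the heat kernel, $P_t$ for its semigroup, $K=G^2$, and $\star$ for space-time convolution. A horizon $T$ is fixed, and $\tau\le T$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and
$$[h]_p=\sup_{0<t\le T,\ x\in\mathbb R}\|h(t,x)\|_p .$$
The space $C_{tem}$ consists of the continuous $f$ for which all the norms $\sup_xe^{-a|x|}|f(x)|$, $a>0$, are finite. Constants $C,c>0$ may change from line to line.

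## 2. Preliminaries

The filtration satisfies the usual conditions, and stochastic integrals are those of Walsh [17]. For predictable $h$ and $\gamma\ge0$, put
$$N_\gamma h(t,x)=\int_0^t\!\!\int_{\mathbb R}e^{-\gamma(t-s)}G(t-s,x-y)\,h(s,y)\,W(ds\,dy),\qquad N=N_0 .$$
We use continuous versions whenever they exist.

**Definition 2.1.** A *mild solution* of (1.1) is a predictable field $u$ such that, at each $(t,x)$ with $t>0$, $K\star\|\sigma(u)\|_2^2$ is finite and $u=P_tu_0+N\sigma(u)$ almost surely.

**Definition 2.2.** A *weak solution* on $[0,\tau]$ is an adapted process $u\in C([0,\tau];C_{tem})$ such that, for $\phi\in C_c^\infty(\mathbb R)$ and $t\le\tau$,
$$(u(t),\phi)=(u_0,\phi)+\tfrac12\int_0^t(u(s),\phi'')\,ds+\int_0^t\!\!\int_{\mathbb R}\sigma(u)\phi\,W(ds\,dx).\tag{2.1}$$

By a cutoff, (2.1) extends to smooth $\phi$ such that $\phi,\phi',\phi''$ decay exponentially.

We quote four classical facts about the equation $\partial_tv=\frac12\partial_x^2v+b(t,x,v)+a(t,x,v)\dot W$. None of them concerns strict positivity or supports.

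- **(F1)** If $a,b$ are predictable and of linear growth in $v$, then a continuous adapted $C_{tem}$-valued process satisfies the weak form if and only if it satisfies the mild form [16, Theorem 2.1].
- **(F2)** Let $a=a(v)$ be Lipschitz. Let $b$ be measurable and uniformly Lipschitz in $v$, with $b(t,x,0)$ bounded. Then every bounded datum gives a unique mild solution, and $[v]_p<\infty$ for all $p$. For continuous data it lies in $C(\mathbb R_+;C_{tem})$. See [11, 17] and [16, Theorem 2.2].
- **(F3)** In (F2), for a common $a$, ordered drifts and ordered continuous data give ordered solutions [16, Corollary 2.4]. When $b=0$, the data may be arbitrary bounded measurable functions [4, Theorem 1.1].
- **(F4)** If $b=0$ and $a=a(v)$ is continuous and of linear growth with $a(0)=0$, then every nonnegative datum in $C_{tem}$ gives a nonnegative weak solution on some probability space [16, Theorem 2.6].

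For $0<\delta\le d$, set
$$\lambda_\delta=L\vee\frac{\sigma(\delta)}{\delta},\qquad\sigma_\delta(v)=\sigma(v\vee\delta)-\sigma(\delta).$$
If $\delta\le v\le w\le d$, then (a) gives $\sigma(w)-\sigma(v)\le(w-v)\sigma(v)/v\le\lambda_\delta(w-v)$. Together with (b), this shows that
$$\sigma_\delta\text{ is }\lambda_\delta\text{-Lipschitz},\qquad0\le\sigma-\sigma_\delta\le\sigma(\delta),\qquad\sigma(v)\le\lambda_\delta(|v|+\delta).\tag{2.2}$$

The next three lemmas are standard. Throughout, $p\ge2$. The first two use the Burkholder–Davis–Gundy inequality in the form
$$\Big\|\iint fh\,dW\Big\|_p^2\le4p\iint f^2\|h\|_p^2\,dy\,ds\qquad\text{for deterministic }f\tag{2.3}$$
(see [11]).

**Lemma 2.3.** *With $C$ depending only on $p$, we have $[N_\gamma h]_p\le C\gamma^{-1/4}[h]_p$ for $\gamma>0$. For all $\gamma\ge0$ and $t,t'\le T$,*
$$\|N_\gamma h(t,x)-N_\gamma h(t',x')\|_p\le C[h]_p\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).$$

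*Proof.* The spatial Fourier transform of $e^{-\gamma t}G(t,x)\mathbf 1_{t>0}$ is $e^{-qt}\mathbf 1_{t>0}$, where $q=\gamma+\xi^2/2$. By Plancherel's identity, the squared $L^2(\mathbb R^2)$ norms of this kernel and of its increments by $r>0$ in space and in time are $(2\pi)^{-1}$ times
$$\int\frac{d\xi}{2q}=\frac{\pi}{\sqrt{2\gamma}},\qquad\int\frac{|1-e^{ir\xi}|^2}{2q}\,d\xi\le\int\Big(r^2\wedge\frac4{\xi^2}\Big)d\xi,\qquad\int\frac{1-e^{-rq}}{q}\,d\xi\le\int\Big(r\wedge\frac2{\xi^2}\Big)d\xi .$$
The last two bounds are constant multiples of $r$ and $\sqrt r$. Now apply (2.3). ∎

**Lemma 2.4.** *Suppose that $K\star\|h\|_p^2$ is finite and $|h|\le A+\lambda|Nh|$ almost surely, at each point of $(0,T]\times\mathbb R$. Then $[h]_p\le2A\exp(8p^2\lambda^4T)$.*

*Proof.* By (2.3), $F=\|h\|_p^2$ satisfies $F\le2A^2+B\,K\star F$ with $B=8p\lambda^2$. As in [2], the semigroup property and the beta integral give
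$$K^{\star n}(t,x)=\frac{t^{n/2-1}}{2^n\,\Gamma(n/2)}\,G(t/2,x).$$
Hence $B^nK^{\star n}\le\varepsilon_nK$ for $t\le T$, with $\varepsilon_n\to0$. So $B^nK^{\star n}\star F\to0$ pointwise, and repeated substitution yields
$$F\le2A^2\sum_{n\ge0}\frac{(B\sqrt T/2)^n}{\Gamma(1+n/2)}\le4A^2e^{B^2T/4}.\qquad∎$$

**Lemma 2.5.** *Let $Y$ be a field on a compact rectangle $Q\subset\mathbb R^2$ with $\|Y(z)\|_p\le A$ and $\|Y(z)-Y(z')\|_p\le B|z-z'|^{1/4}$. If $0<\theta<1/4-2/p$, then $\mathbb E\|Y\|_{C^\theta(Q)}\le C(A+B)$. If $0<\kappa<1$ and $p>8/\kappa$, then*
$$\mathbb E\sup_Q|Y|\le C\big(A+A^{1-\kappa}B^\kappa\big).$$
*The constants depend only on the exponents and on the side lengths of $Q$.*

*Proof.* Both bounds are Kolmogorov's continuity theorem [11, Appendix C]. For the second, use $\|Y(z)-Y(z')\|_p\le(2A)^{1-\kappa}B^\kappa|z-z'|^{\kappa/4}$. ∎

## 3. Well-posedness and weak comparison principle

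In this section and the next we assume (1.2), so that $\lambda_\delta\le|\log\delta|^\alpha$ for small $\delta$. For $u_0\in L^\infty$, let $u_\delta$ be the solution given by (F2) when $\sigma$ is replaced by $\sigma_\delta$.

*Proof of Theorem 1.2 (i) and Theorem 1.3.* Let $\delta'<\delta$ and $h=\sigma_\delta(u_\delta)-\sigma_{\delta'}(u_{\delta'})$. Then $u_\delta-u_{\delta'}=Nh$, and (2.2) gives $|h|\le\sigma(\delta)+\lambda_\delta|Nh|$. Since $4\alpha<1$, Lemma 2.4 shows that
$$[h]_p\le2\delta|\log\delta|^\alpha\exp\big(8p^2T|\log\delta|^{4\alpha}\big)\longrightarrow0\qquad(\delta\to0).\tag{3.1}$$
Thus $\sigma_\delta(u_\delta)$ converges in every norm $[\,\cdot\,]_p$ to a predictable field $g$. Put $u=P_tu_0+Ng$. By Lemma 2.3, $[u_\delta-u]_p\to0$. Since $\sigma_\delta\to\sigma$ uniformly, $g=\sigma(u)$, and $u$ is a mild solution.

Lemma 2.3 and Kolmogorov's theorem give the Hölder regularity. When $u_0$ is continuous, they also give continuity up to $t=0$, both pathwise and in $L^2(\Omega)$.

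If $\tilde u$ is any mild solution, then (3.1) holds with $p=2$ for $h=\sigma_\delta(u_\delta)-\sigma(\tilde u)$, by the same argument. Hence $\tilde u=\lim u_\delta=u$.

Finally, (F3) gives $u_\delta^{(1)}\ge u_\delta^{(2)}$. This passes to the limit at each point, and then holds at all points simultaneously by continuity. Comparison with the zero solution gives nonnegativity. ∎

## 4. Strict positivity

After a translation, we can choose $r,c_0>0$ and a continuous $z_0$ with $\mathbf 1_{[-r,r]}\le z_0\le1$ and $c_0z_0\le u_0$. Fix $M>0$ and consider the cone
$$D=\{(t,x):0\le t\le T,\ |x|\le r+Mt\}.$$

### 4.1. A probability estimate on the cone

**Proposition 4.1.** *There are $C,\varepsilon,\gamma_0>0$ such that, for all $\gamma\ge\gamma_0$ and $\delta\in(0,d]$,*
$$\mathbb P\big(u_\delta\ge\tfrac14c_0e^{-3\gamma T}\text{ on }D\big)\ge1-C\gamma^{-\varepsilon}.$$

We first record a deterministic bound.

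**Lemma 4.2.** *For all large $\gamma$ and all $(t,x)\in D$,*
$$m(t,x):=e^{-\gamma t}P_tz_0(x)+\int_0^t\gamma e^{-\gamma s}P_s\big[\mathbf 1_D(t-s,\cdot)\big](x)\,ds\ge\tfrac13 .$$

*Proof.* We may assume that $t>0$ and $x\ge0$. If $s\le t$ and $Ms\le y\le r$, then $(t-s,x-y)\in D$. Therefore $P_s[\mathbf 1_D(t-s,\cdot)](x)\ge q(s)$ and $P_tz_0(x)\ge q(t)$, where $q(s)=\int\mathbf 1_{\{Ms\le y\le r\}}G(s,y)\,dy$.

As $s\to0$, $q(s)\to1/2$, so $q\ge2/5$ on some interval $(0,s_0]$. With $S$ exponential of rate $\gamma$, we get $m\ge\mathbb E\,q(S\wedge t)\ge\frac25(1-e^{-\gamma s_0})$. ∎

*Proof of Proposition 4.1.* Put $\psi(t)=c_0e^{-3\gamma t}$, and let $v$ solve
$$\partial_tv=\tfrac12\partial_x^2v+\gamma\big((4v)\wedge(\psi\mathbf 1_D)-4v\big)+\sigma_\delta(v)\dot W,\qquad v(0)=c_0z_0 .$$
The drift is Lipschitz in $v$, nonpositive, and zero at $v=0$. So (F3) gives $0\le v\le u_\delta$.

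Set $z=v/\psi$ and $h=\sigma_\delta(v)/\psi$. Then
$$\partial_tz=\tfrac12\partial_x^2z+\gamma\big((4z)\wedge\mathbf 1_D-z\big)+h\dot W.$$
Applying (F1) to $e^{\gamma t}z$, we obtain
$$z(t,\cdot)=e^{-\gamma t}P_tz_0+\int_0^t\gamma e^{-\gamma s}P_s\big[((4z)\wedge\mathbf 1_D)(t-s,\cdot)\big]ds+N_\gamma h(t,\cdot).\tag{4.1}$$

We claim that the last term is small. The first two terms have a sum in $[0,1]$, so $z\le1+|N_\gamma h|$. Let $\eta=\psi(T)$. For large $\gamma$ we have $\eta\le d$ and $\lambda_\eta\le C\gamma^\alpha$. Thus (2.2) gives, for $t\le T$,
$$|h|\le\lambda_\eta(z+\eta/\psi)\le C\gamma^\alpha\big(2+|N_\gamma h|\big).$$
Fix $\kappa\in(0,1-4\alpha)$ and $p>8/\kappa$. By Lemma 2.3,
$$[h]_p\le C\gamma^\alpha+C\gamma^{\alpha-1/4}[h]_p.$$
Since $[h]_p<\infty$ by (F2), it follows that $[h]_p\le C\gamma^\alpha$ for large $\gamma$. By Lemma 2.3 again, Lemma 2.5 applies to $N_\gamma h$ with $A=C\gamma^{\alpha-1/4}$ and $B=C\gamma^\alpha$. Hence
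$$\mathbb E\sup_D|N_\gamma h|\le C\gamma^{-\varepsilon},\qquad\varepsilon=\tfrac{1-\kappa}4-\alpha>0.\tag{4.2}$$
None of these constants depends on $\delta$.

Now suppose that $\sup_D|N_\gamma h|<1/12$. If $z\le1/4$ somewhere in $D$, let $(t,x)$ be such a point with $t$ minimal. Then $t>0$, and $(4z)\wedge\mathbf 1_D=\mathbf 1_D$ before time $t$. So (4.1) and Lemma 4.2 give
$$z(t,x)=m(t,x)+N_\gamma h(t,x)>\tfrac13-\tfrac1{12}=\tfrac14,$$
a contradiction. Therefore $u_\delta\ge\psi z\ge\eta/4$ on $D$. Markov's inequality and (4.2) finish the proof. ∎

### 4.2. Proof of strict positivity: Theorem 1.2 (ii)

Choose $\delta_k\to0$ such that $u_{\delta_k}\to u$ almost surely on a countable dense subset of $D$. Fix $\gamma\ge\gamma_0$. With probability at least $1-C\gamma^{-\varepsilon}$, the event in Proposition 4.1 occurs for infinitely many $\delta_k$. In that case $\inf_Du>0$, by continuity.

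Letting $\gamma\to\infty$ gives $\inf_Du>0$ almost surely. The cones with $T,M\in\mathbb N$ cover $(0,\infty)\times\mathbb R$. ∎

## 5. Compact support property

We now work under the hypotheses of Theorem 1.4, with $\operatorname{supp}u_0\subseteq[-R_0,R_0]$.

### 5.1. Proof of compact support property: Theorem 1.4

**Lemma 5.1.** *Every weak solution on $[0,\tau]$ satisfies the Hölder bound of Theorem 1.4 (i). If it is nonnegative, then for some $c>0$,*
$$\sup_{t\le\tau,\ x\in\mathbb R}e^{cx^2}u(t,x)<\infty\quad\text{almost surely}.\tag{5.1}$$

*Proof.* For $n>\|u_0\|_{L^\infty}$, let $\tau_n=\tau\wedge\inf\{t:\sup_xe^{-|x|}|u(t,x)|\ge n\}$ and $h_n=\sigma(u)\mathbf 1_{t\le\tau_n}$. Continue $u$ after time $\tau_n$ by the heat flow. By (F1), the resulting field equals $P_tu_0+Nh_n$.

By (2.2), $|h_n|\le Cne^{|x|}$ and $|h_n|\le C(1+|Nh_n|)$. So Lemma 2.4 bounds $[h_n]_p$ uniformly in $n$. Almost surely $\tau_n=\tau$ for large $n$. Hence $h=\sigma(u)\mathbf 1_{t\le\tau}$ has $[h]_p<\infty$ for all $p$, and the continuation $U$ of $u$ after $\tau$ by the heat flow equals $P_tu_0+Nh$.

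Let $Q_k=[0,T]\times[k-1,k+1]$. Since $P_tu_0$ is $\frac14$-Hölder, Lemmas 2.3 and 2.5 give $\sup_k\mathbb E\|U\|_{C^\theta(Q_k)}<\infty$. The series $\sum_ke^{-a|k|}\|U\|_{C^\theta(Q_k)}$ is therefore almost surely finite. Up to a constant, it dominates the weighted Hölder norm.

If $u\ge0$, then $U\ge0$ and $\mathbb EU(t,x)=P_tu_0(x)\le Ce^{-cx^2}$. Thus
$$\mathbb EU^p\le(\mathbb EU)^{1/2}(\mathbb EU^{2p-1})^{1/2}\le Ce^{-cx^2}.$$
Lemma 2.5 with $\kappa=1/2$ gives $\mathbb E\sup_{Q_k}U\le Ce^{-ck^2}$. Summing over $k$ yields (5.1), with a smaller $c$. ∎

The key estimate, proved in Section 5.2, concerns bounded solutions.

**Lemma 5.2.** *Let $H\ge2$, and let $u$ be a weak solution with $0\le u\le H$ on $[0,\tau]\times\mathbb R$. There are $C,c,S>0$ such that, for all $R>R_0$,*
$$\mathbb P\big(u(t,x)>0\text{ for some }t\le\tau,\ x\ge R+S\big)\le Ce^{-cR}.$$

*Proof of Theorem 1.4.* Part (i) follows from (F4) and Lemma 5.1.

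For (ii), take $H\ge2\vee\|u_0\|_{L^\infty}$ and put $\tau_H=\tau\wedge\inf\{t:\sup_xu(t,x)>H\}$. Apply Lemma 5.2 on $[0,\tau_H]$ to $u$ and to its reflection, and let $R\to\infty$. Almost surely, the supports of $u(t,\cdot)$, $t\le\tau_H$, lie in one bounded interval. By (5.1), $\tau_H=\tau$ for all large $H$, almost surely. ∎

### 5.2. Proof of Lemma 5.2

Put $\Lambda(\delta)=\inf\{\sigma(v)/v:0<v\le\delta\wedge H\}$. By Assumption 1.1, $\Lambda$ is positive and nonincreasing, and it equals $\sigma(\delta)/\delta$ for small $\delta$.

**Lemma 5.3.** *Let $f:I\to[0,H]$ have mean $m\le\delta^2/(2H)$ on an interval $I$. Then $\sigma(f)^2$ has mean at least $\Lambda(\delta)^2m^2$.*

*Proof.* It suffices to show that $\sigma(v)^2\ge\Lambda(\delta)^2(2mv-m^2)$ on $[0,H]$, and then to average. For $v\le\delta$, use $\sigma(v)\ge\Lambda(\delta)v$ and $v^2\ge2mv-m^2$. For $v>\delta$, use $\sigma(v)\ge\sigma(\delta)\ge\Lambda(\delta)\delta$ and $\delta^2\ge2mv$. ∎

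*Proof of Lemma 5.2.* **Step 1: cells and test functions.** Fix $n\in\mathbb N$. For $j\in\mathbb Z$, with $j_+=j\vee0$, set
$$\delta_j=2He^{-j_+/4},\qquad\ell_j=2^{23}\Lambda(\delta_j)^{-2}+e^{-(j_+\wedge n)/10}.$$
The lengths $\ell_j$ are nonincreasing, are at least $e^{-n/10}$, and equal $\ell_0$ for $j\le0$. Define $x_0=R$ and $x_{j+1}=x_j+\ell_j$. The cells $I_j=[x_j,x_{j+1})$ partition $\mathbb R$. By (1.3) and the monotonicity of $\Lambda$,
$$S:=\sum_{j\ge0}\big(2^{23}\Lambda(\delta_j)^{-2}+e^{-j/10}\big)<\infty,\qquad\text{and}\qquad x_n\le R+S .$$
Neither $S$ nor $\ell_0$ depends on $n$ or $R$. Put
$$\phi_j(x)=\frac{e^j}{\cosh(2(x-x_j)/\ell_j)},\qquad X_j(t)=(u(t),\phi_j),\qquad Y_j(t)=e^j\int_{I_j}u(t,x)\,dx .$$
Then $\phi_j''\le4\ell_j^{-2}\phi_j$. Also $\phi_j\ge e^j/4$ on $I_j$, so $Y_j\le4X_j$.

On $I_i$ we have $\phi_j\le2e^2e^{i-|i-j|}$. For $i\ge j$ this follows from $\phi_j\le e^j$. For $i<j$ it follows from $x_j-x\ge(j-i-1)\ell_j$. Hence $X_j\le2e^2\sum_ie^{-|i-j|}Y_i$. The square root is subadditive and $\sqrt2\,e\sum_{k\in\mathbb Z}e^{-|k|/2}<16$, so
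$$\sum_j\sqrt{X_j}\le16\sum_j\sqrt{Y_j}.\tag{5.2}$$

**Step 2: the supermartingale.** Define
$$V_t=\sum_{j\in\mathbb Z}\ell_j^2\sqrt{X_j(t)},\qquad\rho=\tau\wedge\inf\{t:V_t\ge1\}.$$
Since $|x_j|$ grows at least linearly in $|j|$, (5.1) gives $\sum_j\sup_t\sqrt{Y_j}<\infty$. By the bound on $X_j$ above, the series for $V$ converges uniformly, so $V$ is continuous. We claim that
$$\mathbb P(\rho<\tau)\le V_0.\tag{5.3}$$

We may assume that $V_0<1$. For $t\le\rho$ we have $Y_j\le4X_j\le4\ell_j^{-4}$. For $j\ge0$ we also have $\ell_j\ge e^{-j/10}$. Therefore
$$\int_{I_j}u\,dx\le4e^{-j/2}\quad\text{and}\quad\frac1{\ell_j}\int_{I_j}u\,dx\le4e^{-j/2}\le\frac{\delta_j^2}{2H}\qquad(j\ge0,\ t\le\rho).\tag{5.4}$$
For $j<0$ the mean of $u$ on $I_j$ is at most $H\le\delta_j^2/(2H)$. So Lemma 5.3 applies on every cell, and up to time $\rho$,
$$\frac{d\langle X_j\rangle}{dt}=\int\sigma(u)^2\phi_j^2\,dx\ge\frac{\Lambda(\delta_j)^2Y_j^2}{16\,\ell_j}\ge\frac{2^{19}Y_j^2}{\ell_j^2}.$$

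By (2.1), the drift of $X_j$ is at most $2\ell_j^{-2}X_j$. Let $Z=\sqrt{X_j+\varepsilon}$ with $\varepsilon>0$. By Itô's formula, up to time $\rho$ the drift of $\ell_j^2Z$ is at most
$$Z-\frac{16^4\,Y_j^2}{Z^3}\le4\Big(Z-16\sqrt{Y_j}\Big).$$
The last step is the arithmetic–geometric mean inequality for the four numbers $Z$, $Z$, $Z$ and $16^4Y_j^2/Z^3$.

The martingale part has bounded quadratic variation, because $u\le H$. Take expectations at $\rho$, let $\varepsilon\to0$, and sum over $j$. The sums are justified by the bound $\sum_j\sqrt{Y_j}\le2\sum_j\sqrt{X_j}\le2e^{n/5}$ on $[0,\rho]$. By (5.2),
$$\mathbb EV_\rho\le V_0+4\,\mathbb E\int_0^\rho\Big(\sum_j\sqrt{X_j}-16\sum_j\sqrt{Y_j}\Big)dt\le V_0 .$$
Since $V_\rho=1$ on $\{\rho<\tau\}$, this proves (5.3).

**Step 3: conclusion.** We have $Y_j(0)\le e^j\|u_0\|_{L^1}$, and $Y_j(0)=0$ unless $j\le-(R-R_0)/\ell_0$. So (5.2) gives $V_0\le Ce^{-R/(2\ell_0)}$, with $C$ independent of $n$ and $R$.

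The cells $I_j$ with $j\ge n$ cover $[R+S,\infty)$. By (5.3) and (5.4),
$$\mathbb P\Big(\sup_{t\le\tau}\int_{R+S}^\infty u(t,x)\,dx>4\sum_{j\ge n}e^{-j/2}\Big)\le Ce^{-R/(2\ell_0)} .$$
Let $n\to\infty$. Since $u$ is continuous and nonnegative, the lemma follows. ∎
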